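\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fac}{\sqsubseteq}
\newcommand{\caps}[2]{\langle #1\rangle_{#2}}

\title[Recurrence functions and return times]{Recurrence functions, return times, and a quadratic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem for recurrence functions of infinite words above an almost quadratic threshold: a function $f(n)\geq Cn^2\log^2(n+1)$ is the recurrence function of some word, exactly and at every $n$, if and only if it is strictly increasing. The exponent $2$ is optimal.

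Below the threshold, we realize every non-decreasing superlinear function up to factors $1+o(1)$ in its value and in its argument, and show that the error in the argument cannot be removed. In particular, the oscillation of recurrence functions found by Cassaigne and Chekhova, in answer to a question of Morse and Hedlund, is not forced at any regular superlinear rate. We also determine all recurrence functions up to bi-Lipschitz equivalence.
\end{abstract}

\maketitle

\section{Introduction}

An infinite word $$w=w_0w_1w_2\cdots$$ over a finite alphabet is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps; equivalently, if it generates a minimal subshift. Morse and Hedlund \cite{MH38} attached two functions to such a word. The \emph{complexity function} $p_w(n)$ is the number of factors of length $n$. The \emph{recurrence function} $R_w(n)$ is the least $N$ such that every factor of length $N$ contains all factors of length $n$. It is the basic quantitative form of minimality; see \cite{Cas01} for a survey and \cite{LP03} for its counterpart in the theory of quasicrystals.

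Each of the two functions comes with an inverse problem. The one for $p_w$ has a large literature, and was solved up to bi-Lipschitz equivalence by Greenfeld, Moreira and Zelmanov \cite{GMZ}. We are concerned with the other one.

\begin{ques}\label{q:exact}
Which functions $f\colon\N\to\N$ are recurrence functions of uniformly recurrent words?
\end{ques}

Every recurrence function is strictly increasing. Exact formulas are available for special families, such as Sturmian words \cite{MH40} and Arnoux--Rauzy words \cite{CC06}, where $R_w(n)-n$ is a step function with sparse jumps. On the side of realization, Lagarias and Pleasants \cite[Theorem~4.2]{LP03} showed that no single function bounds all recurrence functions, and Greenfeld, Moreira and Zelmanov \cite{GMZ2} constructed, for every $\alpha\geq1$, a word of linear complexity with $\limsup_n \log_n R_w(n)=\alpha$. A related realization problem for Wang tilings was studied by Cervelle and Durand \cite{CD04}.

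We answer Question \ref{q:exact} for all functions growing slightly faster than $n^2$, with no regularity assumption and no upper bound.

\begin{thm}\label{thm:exact}
There is an absolute constant $C$ with the following property. A function $f\colon\N\to\N$ satisfying
$$f(n)\geq Cn^2\log^2(n+1)\ \ \ \text{for all}\ n$$
is the recurrence function of a uniformly recurrent word if and only if it is strictly increasing. In that case the word can be taken over six letters and of complexity $O(n^2\log n)$, and there is also a binary uniformly recurrent word $w$ with $R_w(n)=f(n)$ for all $n\geq1000$.
\end{thm}

For instance, there are binary words whose recurrence functions are equal to $n^3$, to $2^n$, or to $n!$ for all large $n$. The growth assumption cannot be dropped, and its exponent is the right one.

\begin{thm}\label{thm:sharp}
For every $0<c<\frac14$ there is a strictly increasing function $f\colon\N\to\N$ with $f(n)\geq cn^2$ that differs from every recurrence function at infinitely many $n$.
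\end{thm}
\noindent (We do not know whether the logarithmic factor in Theorem \ref{thm:exact} is needed, and we do not give an exact characterization below the threshold.)

\medskip

For slowly growing functions it is therefore natural to ask for asymptotic realizations.

\begin{ques}\label{q:asymp}
For which $f$ is there an aperiodic uniformly recurrent word $w$ with $R_w(n)/f(n)\to1$?
\end{ques}

The case of linear $f$ was raised by Morse and Hedlund in 1940 \cite{MH40}. It was settled by Cassaigne and Chekhova \cite{CC06}: for an aperiodic word, $R_w(n)/n$ never has a finite limit. We show that the situation changes as soon as $f$ is superlinear.

\begin{thm}\label{thm:asymp}
Let $f\colon\N\to\N$ be non-decreasing with $f(n)/n\to\infty$. Then there are a binary uniformly recurrent word $w$ and integers $1\leq m_n\leq n$ such that
$$\frac{m_n}{n}\longrightarrow1\ \ \ \text{and}\ \ \ \frac{R_w(n)}{f(m_n)}\longrightarrow1.$$
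\end{thm}

\begin{cor}\label{cor:regular}
If moreover $f$ is regularly varying, then $R_w(n)/f(n)\to1$. In particular, each of $n\log\log n$, $n\log n$ and $n^\alpha$ ($\alpha>1$) is asymptotic to the recurrence function of a binary word.
\end{cor}

For general $f$, some error in the argument is unavoidable.

\begin{prop}\label{prop:burst}
There is a non-decreasing $f\colon\N\to\N$ with $f(n)/n\to\infty$ such that for no uniformly recurrent word $w$ is $R_w(n)/f(n)$ bounded away from both $0$ and $\infty$.
\end{prop}

Two non-decreasing functions $f,g$ are \emph{bi-Lipschitz equivalent} if there is $K\in\N$ with $f(n)\leq Kg(Kn)$ and $g(n)\leq Kf(Kn)$ for all $n$. At this level of precision we get a complete answer.

\begin{cor}\label{cor:bilip}
A non-decreasing function $f\colon\N\to\N$ is bi-Lipschitz equivalent to the recurrence function of an aperiodic binary uniformly recurrent word if and only if $\inf_n f(n)/n>0$.
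\end{cor}

All of the realization results come from one construction. For each length $e$ at which $f(n)-n$ jumps we introduce one rare word of length $e$, whose longest gap we can prescribe exactly. Two decoys, each differing from the rare word in a single letter, make its shorter factors frequent. Rare words and decoys are wrapped in standard padding and placed in a hierarchical word by a greedy procedure. Separating blocks by long spacers, so that a short factor meets only one of them, is a familiar device; it is used with runs of zeros in \cite{GMZ2,GLMZ}. Here the spacers are prefixes of the word under construction.

\section{Preliminaries on return times}

Let $w$ be uniformly recurrent. We write $u\fac v$ if $u$ is a factor of $v$, and identify an occurrence of a word with its starting position. For a non-empty $u\fac w$, let $\rho(u)$ be the largest distance between two consecutive occurrences of $u$ in $w$. The \emph{return function} of $w$ is
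$$r_w(n)=\max\{\rho(u)\ |\ u\fac w,\ |u|=n\}.$$
Every factor of $w$ occurs arbitrarily far to the right, so any initial segment of $w$ may be ignored when computing $\rho$. The following facts are standard (see \cite{Cas99,Cas01}).

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $u\fac v\fac w$ then $\rho(u)\leq\rho(v)$. In particular, $r_w$ is non-decreasing.
\item $R_w(n)=r_w(n)+n-1$. In particular, $R_w$ is strictly increasing.
\item $p_w(n)\leq r_w(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
A translate of the set of occurrences of $v$ consists of occurrences of $u$, which gives (1). A longest factor avoiding $u$ is obtained by deleting the first and last letters from a word spanning two consecutive occurrences of $u$. It has length $\rho(u)+|u|-2$, which gives (2). Finally, a word of length $R_w(n)$ has at most $R_w(n)-n+1$ factors of length $n$.
\end{proof}

If $w$ is periodic then $r_w$ is bounded. By the Morse--Hedlund theorem \cite{MH38}, if $p_w(d)\leq d$ for some $d$ then $w$ is periodic.

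A factor is \emph{right special} (respectively, \emph{left special}) if it can be extended to a factor by two different letters on the right (resp., left), and \emph{bispecial} if it is both. Suffixes of right special factors are right special, and prefixes of left special factors are left special. Since every factor extends to both sides, there are at most $p_w(h+1)-p_w(h)$ right special factors of length $h$, and the same bound holds on the left.

\medskip

\noindent\emph{Conventions.} We let $\N=\{1,2,\dots\}$ and $\log=\log_2$. Positions in words are counted from $0$, intervals are intervals of integers, and $x\bmod\ell$ denotes the residue in $[0,\ell)$. A \emph{jump} of a non-decreasing function $r\colon\N\to\N$ is an $e\in\N$ such that $e=1$ or $r(e)>r(e-1)$.

\section{Words with prescribed return times}\label{sec:construction}

\subsection{Scales}
Put $Q=1000$ and $\ell_k=Q^k$. For $x\in\N$, let $\nu(x)$ be the least $k\geq0$ with $x\leq\ell_k$, so that $\ell_{\nu(x)}\leq Qx$.

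A \emph{precision} is a sequence of integers $t(0),t(1),\dots$ with $t(0)=0$ and $t(k+1)-t(k)\in\{0,1\}$. Given a precision, we write
$$t_x=t(\nu(x)),\qquad \gamma_k=Q^{k-t(k)}.$$
Then $\gamma_k$ divides both $\ell_k$ and $\gamma_{k+1}$. We call $x\in\N$ \emph{round} if it is divisible by $\gamma_{\nu(x)}$, and hence by $\gamma_k$ for all $k\leq\nu(x)$. A non-decreasing function $r\colon\N\to\N$ is \emph{admissible} for $t$ if:
\begin{itemize}
\item[(A1)] $r(n)\geq Q^{15}(t_n+1)^2Q^{t_n}n$ for all $n$;
\item[(A2)] all jumps and all values of $r$ are round;
\item[(A3)] for each jump $e$, at most $5Q^{t_e}$ jumps $e'\leq e$ satisfy $r(e')\geq Q^{-4}r(e)$.
\end{itemize}
For Theorem \ref{thm:exact} we will take $t(k)=k$, in which case $\gamma_k=1$ and (A2), (A3) hold automatically. Other precisions are needed in Section \ref{sec:slow}.

We fix $t$ and an admissible $r$, and construct a word $w$ with $r_w=r$. Let $M_j$ be the least power of $Q$ with $M_j\geq Q^3(t(j)+1)$, and let $\pi_j=M_j\ell_j$. Then
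$$M_j<Q^4(t(j)+1),\qquad \pi_{j+1}/\pi_j\in\{Q,Q^2\}.$$
The construction runs in stages $g=1,2,\dots$. Define $g^*$ by $\ell_{g^*}=\pi_{g+2}$. The map $g\mapsto g^*$ is strictly increasing, and $g^*\geq g+5$. Put
$$g_k=k+t(k)+1,\qquad \kappa(g)=\max\{k\geq0\ |\ g_k\leq g\}.$$
Thus $\kappa$ is non-decreasing and $\kappa(g_k)=k$. If $k=\kappa(g)$ then $t(k)+1\leq g-k\leq t(k)+2$, whence
\begin{equation}\label{eq:room}
Q^{t(k)}\ell_k\leq\frac{\ell_g}{Q}\ \ \ \text{and}\ \ \ \sum_{k<j\leq g}\frac1{M_j}\leq\frac2{Q^3}.
\end{equation}
Finally, we group the jumps according to their values:
$$E_g=\{e\ \text{a jump of}\ r\ |\ 3\pi_{g+1}\leq r(e)<3\pi_{g+2}\},\qquad g\geq1.$$

\begin{lem}\label{lem:numerics}
\begin{enumerate}
\item If $n\in\N$ and $j=\nu(n)$ then $7\pi_{g_j^*+2}\leq r(n)$.
\item The sets $E_g$ partition the set of jumps. If $k=\kappa(g)$ then $E_g\cup E_{g+1}$ is contained in $[1,\ell_k]$ and has at most $5Q^{t(k)}$ elements.
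\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\tau=t(j)$ and $g=g_j=j+\tau+1$. Then $t(g+2)+1\leq2\tau+4$, so $M_{g+2}<4Q^4(\tau+1)$ and
\begin{equation}\label{eq:pi}
\pi_{g+2}\leq4Q^8(\tau+1)Q^\tau n.
\end{equation}
Next, $g^*-(g+2)=\log_QM_{g+2}\leq\tau+5$. Hence $t(g^*+2)+1\leq3\tau+11$ and $M_{g^*+2}<11Q^4(\tau+1)$. By (A1),
$$7\pi_{g^*+2}=7Q^2M_{g^*+2}\,\pi_{g+2}\leq308\,Q^{14}(\tau+1)^2Q^\tau n\leq r(n).$$

(2) By (1), $r(1)\geq3\pi_2$, so every jump lies in exactly one $E_g$. Let $e\in E_g\cup E_{g+1}$ and $j=\nu(e)$. Then $7\pi_{g_j^*+2}\leq r(e)<3\pi_{g+3}$, so $g_j\leq g$. This means that $j\leq k$, and so $e\leq\ell_k$. If $e$ is the largest element of $E_g\cup E_{g+1}$, then every element $e'$ of this set satisfies $r(e')\geq3\pi_{g+1}>Q^{-4}r(e)$. Now (A3) applies, and $t_e\leq t(k)$.
\end{proof}

\subsection{Capsules and frames}
Our alphabet is $\{0,\star,a,b,\bar a,\bar b\}$. We will define words $S_0,S_1,\dots$ such that $|S_g|=\ell_g$ and $S_{g+1}$ begins and ends with $S_g$. We first describe the building blocks. For $x\geq0$ with base-$Q$ expansion $x=\sum_{i=0}^m d_iQ^i$, the \emph{fillers} of length $x$ are
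$$F(x)=S_m^{d_m}\cdots S_1^{d_1}S_0^{d_0},\qquad F_g(x)=S_g^{\lfloor x/\ell_g\rfloor}F(x\bmod\ell_g).$$
The \emph{cores} are the word $u_1=\star$ and, for $y\geq2$, the following three words of length $y$:
$$u_y=a\,F(y-2)\,\bar a,\qquad u'_y=a\,F(y-2)\,\bar b,\qquad u''_y=b\,F(y-2)\,\bar a.$$
We call $u'_y$ and $u''_y$ \emph{decoys}. If $X$ is a core and $|X|\leq3\ell_k$, then the \emph{capsule of rank $k$} with core $X$ is
$$\caps{X}{k}=S_k\ X\ S_k\ F(3\ell_k-|X|)\ S_k.$$
It has length $6\ell_k$, and its definition only involves $S_0,\dots,S_k$.

Let $g\geq1$ and $k=\kappa(g)$. A \emph{frame of stage $g$} is a word given with a factorization
\begin{equation}\label{eq:frame}
F_g(x_0)\,B_1\,F_g(x_1)\,B_2\cdots B_m\,F_g(x_m),\qquad m\geq0,
\end{equation}
in which the $B_i$ are capsules of rank $k$, the $x_i\geq0$ are multiples of $\gamma_k$, and no $B_i$ meets any of the intervals
$$[s\pi_j,\ s\pi_j+\ell_j),\qquad s\geq1,\ \ k<j\leq g.$$
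We call these intervals the \emph{holes} of level $j$. A frame of stage $g$ only involves $S_0,\dots,S_g$.

\begin{lem}\label{lem:frames}
Suppose that $S_0,\dots,S_g$ have been defined, $g\geq1$, and let $k=\kappa(g)$. There are frames $H_g$ and $G_g$ of stage $g$ with the following properties.
\begin{enumerate}
\item $|H_g|=\ell_g$. The cores of its capsules are the words $u_e$ for $e\in E_g$, and the decoys $u'_y,u''_y$ for all multiples $y$ of $\gamma_k$ in $[2,3\ell_k]$.
\item $|G_g|=6\pi_{g+2}$, and each of its capsules has core $u_e$ for some $e\in E_g\cup E_{g+1}$. For every $e\in E_g\cup E_{g+1}$ there is a residue class $A_e$ modulo $r(e)$ such that the starting positions of the capsules with core $u_e$ are exactly the elements of
$$A_e\cap\big(-2\ell_{g+2},\ |G_g|+2\ell_{g+2}\big).$$
\end{enumerate}
\end{lem}
\begin{proof}
Write $\gamma=\gamma_k$ and $\lambda=6\ell_k$, and let $\Lambda$ be the length of the required frame. We choose the starting positions of the capsules successively among the multiples of $\gamma$ in $[0,\Lambda-\lambda]$, and then put fillers in the remaining intervals. Call such a position $x$ \emph{blocked} if $[x,x+\lambda)$ meets a hole or a capsule that has already been placed.

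At most $\Lambda/\pi_j$ holes of level $j$ meet $[0,\Lambda)$. Each of them blocks at most $(\ell_j+\lambda)/\gamma\leq2\ell_j/\gamma$ positions, and each capsule blocks at most $2\lambda/\gamma$. By (\ref{eq:room}), as long as at most $N$ capsules have been placed, the number of blocked positions is at most
\begin{equation}\label{eq:blocked}
\frac1\gamma\left(\frac{4\Lambda}{Q^3}+12N\ell_k\right).
\end{equation}

(1) Here $\Lambda=\ell_g$, and $N\leq11Q^{t(k)}$ by Lemma \ref{lem:numerics}. By (\ref{eq:room}), the quantity (\ref{eq:blocked}) is at most $(4/Q^3+132/Q)\ell_g/\gamma$. There are more than $(1-6/Q)\ell_g/\gamma$ positions, so one is always available.

(2) Here $\Lambda=6\pi_{g+2}$. We treat the elements $e\in E_g\cup E_{g+1}$ one at a time. Since $r(e)\geq3\pi_{g+1}$, we have
$$\Lambda\leq2Q^2r(e)\ \ \ \text{and}\ \ \ 3Q^2\ell_{g+2}\leq r(e).$$
A class modulo $r(e)$ thus has at most $2Q^2$ elements in $[0,\Lambda)$. Hence $N\leq10Q^{t(k)+2}$ throughout, and $12N\ell_k\leq\ell_{g+2}$ by (\ref{eq:room}). We exclude the blocked positions, together with the at most $5\ell_{g+2}/\gamma$ multiples of $\gamma$ in
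$$(-2\ell_{g+2},\,0)\cup(\Lambda-\lambda,\ \Lambda+2\ell_{g+2}).$$
The number of excluded integers is at most
$$\frac1\gamma\left(\frac{4\Lambda}{Q^3}+6\ell_{g+2}\right)\leq\left(\frac8Q+\frac2{Q^2}\right)\frac{r(e)}{\gamma}<\frac{r(e)}\gamma.$$
As $r(e)$ is round and exceeds $\ell_k$, it is divisible by $\gamma$. So the multiples of $\gamma$ form $r(e)/\gamma$ classes modulo $r(e)$, and one of them, $A_e$, contains no excluded integer. We place a copy of $\caps{u_e}{k}$ at each element of $A_e\cap[0,\Lambda-\lambda]$. These copies are disjoint because $r(e)>\lambda$.
\end{proof}

We now set $S_0=0$, $S_1=0^Q$ and, for $g\geq1$,
\begin{equation}\label{eq:S}
S_{g+1}=\begin{cases}
S_g\,H_g\,S_g\,G_h\,S_g^{Q-9}&\text{if}\ g=h^*\ \text{for some}\ h\geq1,\\
S_g\,H_g\,S_g^{Q-2}&\text{otherwise.}
\end{cases}
\end{equation}
Since $|G_h|=6\ell_{h^*}$, the length is $\ell_{g+1}$ in both cases. Let
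$$w=\lim_{g\to\infty}S_g.$$

\subsection{Cutting the word into pieces}
By their definitions, fillers, cores, capsules and frames are products of \emph{atoms}, namely words $S_i$ and letters $\star,a,b,\bar a,\bar b$. Fix $j\geq0$ and remove from such a product all atoms $S_i$ with $i\geq j$. The maximal runs of remaining atoms are its \emph{$j$-pieces}. In particular, a frame of stage $g<j$ consists of a single $j$-piece.

\begin{lem}\label{lem:decomposition}
For every $j\geq0$ there is a factorization
\begin{equation}\label{eq:decomposition}
w=S_j\,P_1\,S_j\,P_2\,S_j\,P_3\cdots
\end{equation}
in which each $P_i$ is either empty, or a $j$-piece of some $H_g$ with $g\geq j$, or a $j$-piece of some $G_g$ with $g^*\geq j$. In the last two cases, $S_jP_iS_j\fac S_{g^*+1}$.
\end{lem}
\begin{proof}
Let $m\geq j$. By (\ref{eq:S}), the word $S_{m+1}$ is a product of words $S_i$ with $j\leq i\leq m$ and of $j$-pieces of the frames displayed there, and each of these pieces lies between two such words $S_i$. By induction, every $S_m$ with $m\geq j$ has a factorization of the required form, which begins and ends with $S_j$ and is extended by that of $S_{m+1}$. The last assertion holds because each $S_i$ with $i\geq j$ begins and ends with $S_j$, the frames $H_g,G_g$ are inserted in $S_{g+1},S_{g^*+1}$ respectively, and $S_{g+1}\fac S_{g^*+1}$.
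\end{proof}

\begin{lem}\label{lem:pieces}
Consider a frame (\ref{eq:frame}) of stage $g\geq j$.
\begin{enumerate}
\item Suppose that $\kappa(g)\geq j$. Up to empty words, the $j$-pieces of the frame are the words $F(x_i\bmod\ell_j)$ and the $j$-pieces of its capsules. The $j$-pieces of any capsule of rank at least $j$ with core $X$ are $F((-|X|)\bmod\ell_j)$ and the $j$-pieces of $X$. A core of length $y<\ell_j+2$ is a single $j$-piece, and a core $\alpha F(y-2)\beta$ with $y\geq\ell_j+2$ has the two $j$-pieces
$$\alpha\ \ \ \text{and}\ \ \ F((y-2)\bmod\ell_j)\,\beta.$$
\item Whatever the value of $\kappa(g)$, every $j$-piece of the frame has length at most $2\pi_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Each of the fillers $F(x),F_g(x)$ consists of atoms $S_i$ with $i\geq j$, followed by $F(x\bmod\ell_j)$. This gives (1), and also (2) when $\kappa(g)\geq j$.

Suppose that $\kappa(g)<j\leq g$. A $j$-piece meets each filler $F_g(x_i)$ in fewer than $\ell_j$ positions. A hole of level $j$ which is contained in the frame meets no capsule, so it lies inside a single one of these fillers. Hence no $j$-piece contains a hole of level $j$. Every interval of $\pi_j+\ell_j$ positions does contain such a hole, and (2) follows.
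\end{proof}

\begin{cor}\label{cor:recurrent}
In (\ref{eq:decomposition}), each $P_i$ either has length at most $2\pi_j$ or is one of the frames $G_{j-1},G_{j-2}$. Consequently, $w$ is uniformly recurrent and $\rho(S_j)\leq7\pi_{j+1}$.
\end{cor}
\begin{proof}
The non-empty $P_i$ not covered by Lemma \ref{lem:pieces} are whole frames $G_g$ with $g<j$. If $g\leq j-3$ then $|G_g|\leq6\pi_{j-1}\leq\pi_j$. Thus consecutive copies of $S_j$ in (\ref{eq:decomposition}) start at most $\ell_j+6\pi_{j+1}$ apart, and every factor of $w$ lies in some $S_j$.
\end{proof}

\subsection{Computing the return times}
We first show that the word $u_e$ has exactly the intended longest gap.

\begin{lem}\label{lem:lower}
For every jump $e$ we have $u_e\fac w$ and $\rho(u_e)\geq r(e)$.
\end{lem}
\begin{proof}
Regard $a,b$ as opening brackets and $\bar a,\bar b$ as closing brackets, any opening bracket being allowed to match any closing one. By induction, all $S_i$, fillers, cores, capsules and frames are well bracketed. For $e\geq2$, the first and last letters of an occurrence of $u_e$ are matched with each other, since $F(e-2)$ is well bracketed. Hence an occurrence of $u_e$ in a product of well bracketed words lies inside one of them, and an occurrence in a core $\alpha F(y-2)\beta$ either is the whole core or lies inside $F(y-2)$. The same is trivially true for $e=1$. Therefore every occurrence of $u_e$ in a frame is the core of one of its capsules or lies inside an atom $S_i$.

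Let $e\in E_g$. The only frames that can have a capsule with core $u_e$ are $H_g$, $G_g$ and $G_{g-1}$, and none of them is used in the definition of $S_0,\dots,S_g$. By induction, $u_e$ does not occur in $S_0,\dots,S_g$. Its occurrences in $G_g$ are therefore exactly the cores of the capsules starting in $A_e$. There are at least two of these, since $|G_g|>2r(e)$, and consecutive ones are at distance $r(e)$. As $G_g\fac w$, the claim follows.
\end{proof}

\begin{lem}\label{lem:upper}
Let $e\in E_g$. Let $v$ be a non-empty factor of $\caps{u_e}{\kappa(g)}$ which, if $g\geq2$, is also a factor of $\caps{u_e}{\kappa(g-1)}$. Then $\rho(v)\leq r(e)$.
\end{lem}
\begin{proof}
Put $j=g+1$. We have $v\fac H_g\fac S_j$; mark one occurrence of $v$ in $S_j$. It suffices to show that in each factor $S_jP_iS_j$ of (\ref{eq:decomposition}), the two marked occurrences are joined by a chain of occurrences of $v$ with steps at most $r(e)$. If $|P_i|\leq2\pi_j$, then they are at distance at most $3\pi_j\leq r(e)$.

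Otherwise, $P_i=G_h$ with $h\in\{g-1,g\}$, by Corollary \ref{cor:recurrent}. Choose coordinates in which $G_h$ occupies $[0,\Lambda)$, and let $A_e$ be the class given by Lemma \ref{lem:frames} for $G_h$. Let $z_0<\dots<z_m$ be consecutive elements of $A_e$, where $z_0$ is the last one that is at most $-2\ell_{h+2}$ and $z_m$ is the first one that is at least $\Lambda+2\ell_{h+2}$. Let $s$ be an occurrence of $v$ in $\caps{u_e}{\kappa(h)}$, so $0\leq s\leq\ell_{h+2}$. Then $v$ occurs at each of $z_1+s,\dots,z_{m-1}+s$. Since $\ell_j\leq\ell_{h+2}$, the left marked occurrence is at least $-\ell_j\geq z_0+s$, and the right one is at most $\Lambda+\ell_j\leq z_m+s$. This gives the required chain.
\end{proof}

Next, the decoys account for the short factors that arise at late stages.

\begin{lem}\label{lem:decoys}
Let $j\geq0$.
\begin{enumerate}
\item If $x\in[0,\ell_j)$ is a multiple of $\gamma_j$, then $S_jF(x)S_j\fac H_{g_j}$.
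\item If $X$ is a decoy whose length is a multiple of $\gamma_j$, then every factor of $S_jXS_j$ of length at most $\ell_j$ occurs in $H_{g_j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\kappa(g_j)=j$, the frame $H_{g_j}$ contains $\caps{u'_y}{j}$ and $\caps{u''_y}{j}$ for every multiple $y$ of $\gamma_j$ in $[2,3\ell_j]$. For (1), take $y=3\ell_j-x$.

For (2), a factor of length at most $\ell_j$ lies in $S_jPS_j$, where $P$ is empty or a $j$-piece of $X$. The empty case is covered by (1). By Lemma \ref{lem:pieces}, $X$ has the same $j$-pieces as a decoy $X'$ with $|X'|\equiv|X|\pmod{\ell_j}$ and $|X'|\leq2\ell_j+1\leq3\ell_j$. Then $S_jPS_j\fac\caps{X'}{j}\fac H_{g_j}$.
\end{proof}

\begin{prop}\label{prop:main}
We have $r_w(n)=r(n)$ for all $n\in\N$. Moreover, $$p_w(n)=O\big((t_n+1)Q^{t_n}n+n^2\big).$$
\end{prop}
\begin{proof}
If $e$ is the largest jump with $e\leq n$, then $r_w(n)\geq\rho(u_e)\geq r(e)=r(n)$ by Lemmas \ref{lem:basic} and \ref{lem:lower}.

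Conversely, let $v$ be a factor of length $n$; we prove that $\rho(v)\leq r(n)$. Put $j=\nu(n)$ and $T=S_{g_j^*+1}$. By Corollary \ref{cor:recurrent} and Lemma \ref{lem:numerics},
$$\rho(T)\leq7\pi_{g_j^*+2}\leq r(n),$$
so we are done if $v\fac T$. Notice that $H_{g_j}\fac T$.

Since $n\leq\ell_j$, we have $v\fac S_jPS_j$ for one of the words $P=P_i$ in (\ref{eq:decomposition}). If $P$ is empty then $v\fac T$ by Lemma \ref{lem:decoys}(1). If $P$ comes from a frame of stage $g\leq g_j$ then $v\fac T$ by Lemma \ref{lem:decomposition}. So assume that $P$ comes from a frame of stage $g>g_j$. Then $\kappa(g)\geq\kappa(g-1)\geq j$, and Lemma \ref{lem:pieces}(1) applies. If $P=F(x_i\bmod\ell_j)$ then $v\fac T$ by Lemma \ref{lem:decoys}(1), because $\gamma_j$ divides $x_i$. Otherwise $P$ is a $j$-piece of a capsule, say with core $X$, and there are two cases.

\smallskip

\noindent\emph{Case I: $X=u_e$ with $e\leq n$.} Here $e\in E_h$ for some $h\in\{g,g+1\}$, so both $\kappa(h)$ and $\kappa(h-1)$ are at least $j$. By Lemma \ref{lem:pieces}(1), $P$ is a $j$-piece of every capsule of rank at least $j$ with core $u_e$, so every such capsule contains $S_jPS_j$. Lemma \ref{lem:upper} gives $\rho(v)\leq r(e)\leq r(n)$.

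\smallskip

\noindent\emph{Case II: $X$ is a decoy, or $X=u_e$ with $e>n$.} Then $\gamma_j$ divides $|X|$. For a decoy this holds since $\gamma_{\kappa(g)}$ divides $|X|$, and for $u_e$ since $e$ is round and $\nu(e)\geq j$. If $P=F((-|X|)\bmod\ell_j)$ then $v\fac T$ by Lemma \ref{lem:decoys}(1). If not, $v\fac S_jXS_j$. When $X=u_e$, the word $v$ is too short to cover both the first and the last letter of $X$, so it is a factor of $S_ju'_eS_j$ or of $S_ju''_eS_j$. Thus Lemma \ref{lem:decoys}(2) applies in all cases, and $v\fac T$.

\smallskip

This proves that $r_w=r$. The factors of length $n$ that do not occur in $T$ all arise in Case I, which involves at most $2n$ words $S_jPS_j$, each of length at most $3\ell_j$. Hence $p_w(n)\leq|T|+6Qn^2$, and $|T|=Q\pi_{g_j+2}$ is bounded by means of (\ref{eq:pi}).
\end{proof}

\subsection{Binary words}

\begin{prop}\label{prop:binary}
For every admissible $r$ there is a binary uniformly recurrent word $w$ with $r_w(n)=r(n)$ for all $n\geq Q$.
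\end{prop}
\begin{proof}
We repeat the construction, replacing the four bracket letters by the binary words
$$a=101110,\qquad b=001110,\qquad \bar a=0111101,\qquad \bar b=0111100,$$
which we still treat as atoms. Cores are now defined for $y\geq13$, with $F(y-13)$ in place of $F(y-2)$, and $H_g$ contains the decoys whose lengths are the multiples of $\gamma_k$ in $[13,3\ell_k]$. The jumps $e\leq Q$ are replaced by the single jump $Q$. It is round, and the change does not affect (A3). The letter $\star$ is no longer needed.

All the statements from Lemma \ref{lem:numerics} to Corollary \ref{cor:recurrent}, as well as Lemma \ref{lem:upper}, hold with the same proofs, the total length of a pair of brackets being $13$ instead of $2$. Lemma \ref{lem:decoys} holds for $j\geq1$, since then $3\ell_j-x\geq13$ and $2\ell_j+12\leq3\ell_j$.

For Lemma \ref{lem:lower}, notice that all our words are products of $0,a,b,\bar a,\bar b$. In such a product, $01110$ occurs only as the suffix of a term $a$ or $b$, and $011110$ occurs only as the prefix of a term $\bar a$ or $\bar b$, because all other runs of $1$'s have length at most two. So the brackets of an occurrence of $u_e$ are precisely the brackets of the product that lie in the same interval, and the matching argument is unchanged.

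Finally, $u_e$ still differs from $u'_e$ only in its last letter, and from $u''_e$ only in its first letter. The proof of Proposition \ref{prop:main} therefore applies to every $n\geq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Recurrence functions are strictly increasing by Lemma \ref{lem:basic}. Conversely, let $f$ be strictly increasing and satisfy the assumed bound with $C=10Q^{16}$. Then $r(n)=f(n)-n+1$ is non-decreasing. Take $t(k)=k$. Every integer is round, and (A3) holds since $e\leq Q^{t_e}$. Furthermore, $Q^{t_n}\leq Qn$ and $t_n+1\leq3\log(n+1)$, so (A1) holds too. By Propositions \ref{prop:main} and \ref{prop:binary} and Lemma \ref{lem:basic}(2), the resulting words have the required recurrence functions and complexity.
\end{proof}

\section{Recurrence functions of slow growth}\label{sec:slow}

To treat functions close to linear, we round both the argument and the value. For $s\geq0$ let
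$$D_s=\{y\in\N\ |\ Q^{s-\nu(y)}y\ \text{is an integer}\}.$$
These sets increase with $s$ and contain all powers of $Q$. The set $D_s$ has at most $Q^s$ elements with a given value of $\nu$, and $y$ is round if and only if $y\in D_{t_y}$. Let $[x]_s$ be the largest element of $D_s$ not exceeding $x$. Then
\begin{equation}\label{eq:rounding}
[x]_s\geq x/Q\ \ \ \text{and}\ \ \ [x]_s\geq x-Q^{\nu(x)-s}\geq(1-Q^{1-s})x.
\end{equation}
Given a precision $t$, put $m_n=[n]_{t_n}$. Either $\nu(m_n)=\nu(n)$ or $m_n=\ell_{\nu(n)-1}$. Hence $m_n$ is the largest round number not exceeding $n$, and $t_n-1\leq t_{m_n}\leq t_n$.

\begin{lem}\label{lem:rounding}
Let $f\colon\N\to\N$ be non-decreasing, and let $t$ be a precision such that $f(n)\geq Q^{19}(t_n+1)^2Q^{t_n}n$ for all $n$. Then the function
$$r(n)=[f(m_n)]_{t_{m_n}}$$
is admissible for $t$.
\end{lem}
\begin{proof}
The function $r$ is non-decreasing, since $m_n$ is, and since $[x]_s$ is non-decreasing in both $x$ and $s$. By (\ref{eq:rounding}),
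$$r(n)\geq\frac{f(m_n)}Q\geq Q^{18}\cdot\frac{(t_n+1)^2}4\cdot Q^{t_n-1}\cdot\frac nQ,$$
which gives (A1). If $n$ is not round then $m_n=m_{n-1}$, so all jumps are round. Since $r(n)\geq n$, we have $r(n)\in D_{t_n}\subseteq D_{t_{r(n)}}$, so all values are round. For (A3), the numbers $r(e')$ in question are distinct elements of $D_{t_e}$ between $Q^{-4}r(e)$ and $r(e)$, and $\nu$ takes at most five values in this range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp} and Corollary \ref{cor:regular}]
Replacing $f(n)$ by $\max\{f(n),Q^{19}n\}$ changes only finitely many values. The sequence
$$\phi(k)=\inf\{f(n)/n\ |\ \nu(n)\geq k\}$$
is then non-decreasing, at least $Q^{19}$, and unbounded. Define a precision by letting $t(k+1)=t(k)+1$ if $Q^{19}(t(k)+2)^2Q^{t(k)+1}\leq\phi(k+1)$, and $t(k+1)=t(k)$ otherwise. Then $t(k)\to\infty$, and Lemma \ref{lem:rounding} applies. By Proposition \ref{prop:binary}, there is a binary uniformly recurrent word with $R_w(n)=r(n)+n-1$ for $n\geq Q$. By (\ref{eq:rounding}), $m_n/n\to1$ and $r(n)/f(m_n)\to1$. As $n=o(f(m_n))$, we obtain $R_w(n)/f(m_n)\to1$.

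If $f$ is regularly varying of index $\alpha$, then for each $0<\theta<1$ and all large $n$ we have $1\geq f(m_n)/f(n)\geq f(\lfloor\theta n\rfloor)/f(n)$, and the last ratio tends to $\theta^\alpha$. Hence $f(m_n)/f(n)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bilip}]
The condition is necessary because $R_w(n)\geq n$ and $f$ is non-decreasing. Conversely, after multiplying $f$ by a constant we may assume that $f(n)\geq Q^{19}n$. Lemma \ref{lem:rounding} with $t=0$ and Proposition \ref{prop:binary} give a binary uniformly recurrent word with
$$\frac1Qf\big(\lceil n/Q\rceil\big)\leq R_w(n)\leq2f(n)\ \ \ \text{for}\ n\geq Q.$$
It is aperiodic since $r_w$ is unbounded.
\end{proof}

\section{Obstructions to realization}

\subsection{Slow jumps and the quadratic threshold}
If $r_w$ grows with slope less than $1$ after $n$, then a word of length $n$ with the longest gap always appears in the same context. Each such word then contributes its own factors to the complexity.

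\begin{lem}\label{lem:rigid}
Let $w$ be uniformly recurrent and let $n<L$. Suppose that $L-n<r_w(n)$ and
$$r_w(n+d)<r_w(n)+d\ \ \ \text{for all}\ 1\leq d\leq L-n.$$
Then $w$ has at least $L-n+1$ factors $v$ of length $L$ with $\rho(v)=r_w(n)$.
\end{lem}
\begin{proof}
Put $\delta=L-n$. Choose $u$ of length $n$ with $\rho(u)=r_w(n)$, and consecutive occurrences $s<s'=s+r_w(n)$ of $u$ with $s\geq R_w(L)+L$.

We claim that distinct occurrences of $u$ are more than $\delta$ apart. Otherwise, some factor $v$ of length $n+d$, with $1\leq d\leq\delta$, begins and ends with $u$. If $v$ occurs at $x$, then neither $x$ nor $x+d$ lies in $(s,s')$. Since $d<s'-s$, this means that $x\notin(s-d,s')$. Hence $\rho(v)\geq r_w(n)+d$, contrary to the assumption.

Fix $0\leq i\leq\delta$, and let $v$ be any factor of length $L$ in which $u$ occurs at position $i$. The set of $x$ such that $v$ occurs at $x-i$ consists of occurrences of $u$, has an element smaller than $s$, and has gaps at most $r_w(L)<r_w(n)+\delta$. If it did not contain $s$, then by the claim it would miss the whole interval $[s-\delta,s')$, which is impossible. So $v$ is the factor $v_i$ of length $L$ that starts at $s-i$.

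It follows that every occurrence $x\geq i$ of $u$ extends to an occurrence of $v_i$ at $x-i$, whence $\rho(v_i)=\rho(u)$. By the claim, the words $v_0,\dots,v_\delta$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $L_0=0$ and $L_k=k!$ for $k\geq1$. Put
$$r(n)=\lfloor n/2\rfloor+\lceil cL_k^2\rceil\ \ \ \text{for}\ L_{k-1}<n\leq L_k,$$
and $f(n)=r(n)+n-1$. Then $f$ is strictly increasing and $f(n)\geq cn^2$. Suppose that $R_w(n)=f(n)$, and hence $r_w(n)=r(n)$, for all large $n$.

Let $L=L_k$ with $k$ large. For even $n\in(L_{k-1},L)$ and $1\leq d\leq L-n$ we have $r(n+d)-r(n)=\lfloor d/2\rfloor<d$, and also $L-n<cL^2\leq r(n)$. So Lemma \ref{lem:rigid} applies to each such $n$. The corresponding values $r(n)$ are distinct, and therefore the resulting sets of factors are disjoint. By Lemma \ref{lem:basic}(3),
$$(c+o(1))L^2=r_w(L)\geq p_w(L)\geq\sum_{\substack{L_{k-1}<n<L\\ n\ \text{even}}}(L-n+1)=\Big(\frac14-o(1)\Big)L^2,$$
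contradicting $c<\frac14$.
\end{proof}

\begin{rem}
Replace $\lceil cL_k^2\rceil$ above by any larger non-decreasing sequence of integers. The same count yields strictly increasing functions of arbitrarily fast growth, all of whose realizations satisfy $\limsup_n p_w(n)/n^2\geq\frac14$. Thus the complexity bound in Theorem \ref{thm:exact} is also optimal up to its logarithmic factor.
\end{rem}

\subsection{Bursts of jumps}
The second obstruction rests on the relation between jumps of the return function and bispecial factors, which is due to Cassaigne \cite{Cas99,Cas01}.

\begin{lem}\label{lem:bispecial}
If $m\geq3$ and $r_w(m)>r_w(m-1)$, then $w$ has a bispecial factor of length $m-2$.
\end{lem}
\begin{proof}
Choose a factor $\alpha v\beta$ of length $m$, where $\alpha,\beta$ are letters, with $\rho(\alpha v\beta)=r_w(m)$. If $\alpha v$ were not right special, we would have $\rho(\alpha v)=\rho(\alpha v\beta)>r_w(m-1)$. Likewise $v\beta$ is left special, so $v$ is bispecial.
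\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:burst}]
We define $f$ together with integers $n_1<n_2<\cdots$ such that $f(n_k)=kn_k$. Let $n_1=100$ and $f(n)=n$ for $n\leq n_1$. Given $n_k$, put
$$f(n_k+i)=k^if(n_k)\ \ \ \text{for}\ 1\leq i\leq k^3,$$
and $N_k=f(n_k+k^3)$. Choose $n_{k+1}$ larger than $n_k+k^3$, $(k+1)N_k$ and $6(k+2)^3$, and put $f(n)=\max\{N_k,(k+1)n\}$ for $n_k+k^3<n\leq n_{k+1}$. Then $f$ is non-decreasing, $f(n)/n\to\infty$, and for $k\geq2$,
\begin{equation}\label{eq:burst}
k^3\leq n_k/6\ \ \ \text{and}\ \ \ f(k^3)\leq f(n_{k-1})\leq n_k/k.
\end{equation}

Suppose that $f/K\leq R_w\leq Kf$ for some constant $K$. Then $w$ is aperiodic. Let $n=n_k$ with $k$ large. For $n<m\leq n+k^3$ we have
$$R_w(m)\geq kK^{-2}R_w(m-1)>R_w(m-1)+1,$$
so by Lemmas \ref{lem:basic} and \ref{lem:bispecial} there is a bispecial factor $v_m$ of length $m-2$.

Since $p_w(n)\leq Kkn$, there is an integer $h$ with $3n/4\leq h<n$ and $p_w(h+1)-p_w(h)\leq5Kk$. The prefix of $v_m$ of length $h$ is left special, and its suffix of length $h$ is right special. As $k^3>(5Kk)^2$, two of these words, say $v_m$ and $v_{m+d}$ with $1\leq d<k^3$, have the same prefix $x$ and the same suffix $y$ of length $h$.

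Let $z$ be the overlap of $x$ and $y$ in $v_m$. By (\ref{eq:burst}), $|z|=2h-m+2\geq n/3$. The overlap of $x$ and $y$ in $v_{m+d}$ has length $|z|-d$ and is both a suffix and a prefix of $z$, so $z$ has period $d$. Again by (\ref{eq:burst}),
$$R_w(d)\leq Kf(k^3)\leq Kn/k\leq|z|.$$
Hence $z$ contains all factors of length $d$, and $p_w(d)\leq d$. This contradicts the aperiodicity of $w$.
\end{proof}

\end{document}
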